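# The spectral measure of a semiclassical Toeplitz operator, from cyclicity of the trace

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin, Uribe and Wang showed that the spectral measure of a Toeplitz operator, restricted to the weight spaces $k\alpha$ of a torus action, has a complete asymptotic expansion in $\hbar=1/k$. We give a short proof that computes only with principal symbols. The identity $\operatorname{Tr}BC=\operatorname{Tr}CB$ forces traces on weight spaces to satisfy a discrete form of Euler's equation for homogeneous functions. Solving this first-order recurrence gives the expansion.

## 1. Introduction

Let $X$ be a closed manifold and $\Sigma\subset T^*X\setminus0$ a closed symplectic cone of dimension $2l$. Let $\Pi$ be a Toeplitz projector for $\Sigma$ in the sense of [BG], with range $H\subset L^2(X)$.

Suppose the torus $G=(\mathbb R/2\pi\mathbb Z)^n$ acts on $X$, preserves the density defining $L^2(X)$, and commutes with $\Pi$. Let $D=(D_1,\dots,D_n)$, with $D_r=-i\,\partial/\partial\theta_r$, be its generators. Their symbols form the moment map $\phi:T^*X\to\mathbb R^n$. The weight spaces are
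$$H_\nu=\{u\in H: Du=\nu u\},\qquad \nu\in\mathbb Z^n .$$

Let $P$ be a self-adjoint classical pseudodifferential operator of order $d>0$, with positive principal symbol $p$, commuting with $G$ and $\Pi$. This is the setting of [GUW].

**Theorem.** *Let $\alpha\in\mathbb Z^n\setminus0$, and suppose $G$ acts freely on $\Sigma\cap\phi^{-1}(\alpha)$. Let $\Sigma_\alpha$ be the quotient, of dimension $2m$ with $m=l-n$. Let $\sigma$ be its symplectic volume and $p_\alpha$ the function induced on it by $p$. Then for every $f\in C_c^\infty(\mathbb R)$, as $\hbar=1/k\to0$,*
$$\operatorname{Tr}f\big(\hbar^dP|_{H_{k\alpha}}\big)\sim(2\pi\hbar)^{-m}\sum_{j\ge0}\mu_j(f)\,\hbar^j,\qquad \mu_0(f)=\int_{\Sigma_\alpha}f(p_\alpha)\,d\sigma .$$

This is Theorem 1.2 of [GUW]. Their Theorem 1.1 is the case of a free circle action with $\alpha=1$. The space $\Sigma_\alpha$ need not be compact. The conditions $d>0$ and $\alpha\ne0$ are implicit in [GUW], and we return to them in §7.

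### Earlier proofs

The leading term goes back to the Szegő theorems of [BG, §13]. Complete expansions are known for pseudodifferential operators [GS, DGS] and on Kähler manifolds [C1, C2]. Related results appear in [BPU, Pa] and, for CR manifolds, in [GH]. These works describe the relevant Schwartz kernels to all orders.

The only proof I know for a general cone is that of [GUW]. It has three ingredients:

1. conjugation of $\Pi$ to a model by $S^1$-equivariant Fourier integral operators;
2. the complete trace expansion for semiclassical pseudodifferential operators, quoted from [GS];
3. for tori, the assertion that reducing $\Pi$ by a codimension-one subtorus gives another Toeplitz projector.

### What is new

The proof below uses none of these three ingredients. It involves no Schwartz kernel, stationary phase or semiclassical calculus, and it quotes no trace expansion.

Besides the principal symbol calculus, it quotes the one-term Weyl law and, when $d\neq1$, Seeley's theorem on $P^{1/d}$. Neither involves a group action. All lower-order terms come from the recurrence (6).

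The circle and the torus are treated at once, and freeness is needed only on $\Sigma\cap\phi^{-1}(\alpha)$. The argument in [GUW, §6] assumes in addition that the subtorus acts freely on all of $X$.

### Sources of ideas

Writing homogeneous symbols as sums of Poisson brackets is the idea of Guillemin's proof of Weyl's law [G]. Lemma 2 is a discrete analogue of the condition used to normalize traces of star products [K, GR]. The equivariant decomposition of the Liouville form in its proof appears in [BLTW]. Lemma 4 is a weak form of Strichartz's functional calculus [St], which we prove directly.

## 2. Tools and notation

We use the ordinary calculus of classical pseudodifferential operators and the following three facts. Write $\mathcal T^s$ for the space of Toeplitz operators $\Pi A\Pi$ on $H$, with $A$ classical of order $s$.

**(A) Symbols** [BG, §§2, 11]. The symbol of $\Pi A\Pi\in\mathcal T^s$ is the restriction to $\Sigma$ of the principal symbol of $A$. It vanishes exactly when the operator lies in $\mathcal T^{s-1}$. If $B\in\mathcal T^s$ and $C\in\mathcal T^{s'}$ have symbols $b$ and $c$, then:

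- $BC\in\mathcal T^{s+s'}$ has symbol $bc$;
- $i[B,C]\in\mathcal T^{s+s'-1}$ has symbol $\{b,c\}$, the Poisson bracket of $\Sigma$.

The microsupport $\operatorname{WF}(\Pi A\Pi)\subset\operatorname{WF}(A)\cap\Sigma$ contains the support of the symbol, and obeys the usual rules for sums and products.

**(B) Weyl's law** [BG, Theorem 13.1]. A self-adjoint operator in $\mathcal T^1$ with symbol $a>0$ has
$$(2\pi)^{-l}\operatorname{vol}_\Sigma\{a\le1\}\,R^l+o(R^l)$$
eigenvalues less than $R$.

**(C) Roots** [Se]. If $P>0$, then $\Lambda=P^{1/d}$ is a classical pseudodifferential operator of order $1$, with symbol $q=p^{1/d}$.

We may assume $P>0$. Indeed, replacing its finitely many nonpositive eigenvalues by $1$ is a smoothing change that does not affect $H_{k\alpha}$ for large $k$.

Choose an orthonormal basis $(\psi_j)$ of $H$ with
$$\Lambda\psi_j=\lambda_j\psi_j,\qquad D\psi_j=w_j\psi_j,\qquad w_j\in\mathbb Z^n.$$
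If $A$ is a pseudodifferential or Toeplitz operator of integer order $s$, then $A\Lambda^{-s}$ is bounded. Hence, for a suitable constant $M$,
$$\|A\psi_j\|=O(\lambda_j^s),\qquad |w_j|\le M\lambda_j,\qquad|\phi|\le Mq. \tag{1}$$
By (B), elements of $\mathcal T^s$ are trace class when $s<-l$.

A function $b$ has *weight* $\beta\in\mathbb Z^n$ if $b(\theta\cdot z)=e^{i\beta\cdot\theta}b(z)$. An operator has weight $\beta$ if it maps each $H_\nu$ to $H_{\nu+\beta}$. Let $\Omega\subset\Sigma$ be the open cone on which $G$ acts freely.

Every smooth homogeneous function of weight $\beta$ on $\Sigma$ is the symbol of a Toeplitz operator of weight $\beta$: extend it to $T^*X\setminus0$, quantize, and average against the character. If the function is supported in $\Omega$, the operator can be taken with microsupport in $\Omega$. We always quantize in this way.

## 3. Two identities for traces

For an integer $s<-l$, let $\mathcal A^s$ be the space of $G$-invariant $A\in\mathcal T^s$ with $\operatorname{WF}(A)\subset\Omega$. Put
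$$\tau_A(\nu)=\operatorname{Tr}(A|_{H_\nu}).$$
Let $\mathcal V^s$ be the space of functions on $\mathbb Z^n$ spanned by the $\tau_A$, $A\in\mathcal A^s$, **and their translates**.

Clearly $\mathcal V^{s-1}\subset\mathcal V^s$. Since $\nu_r\tau_A=\tau_{D_rA}$, multiplication by a linear form maps $\mathcal V^{s-1}$ to $\mathcal V^s$. By (B), $\sum_{\lambda_j\ge R}\lambda_j^s=O(R^{s+l})$, so (1) gives
$$\sum_{|\nu|\ge R}|\tau(\nu)|=O(R^{s+l})\qquad(\tau\in\mathcal V^s). \tag{2}$$

Write $\Delta_\beta\tau(\nu)=\tau(\nu+\beta)-\tau(\nu)$, and write $\Delta_r$ when $\beta$ is the $r$-th basis vector. Suppose $B$ is bounded of weight $\beta$ and $C$ is trace class of weight $-\beta$. Then $\operatorname{Tr}(CB|_{H_\nu})=\operatorname{Tr}(BC|_{H_{\nu+\beta}})$, that is,
$$\tau_{[C,B]}=\Delta_\beta\,\tau_{BC}. \tag{3}$$
Both lemmas of this section are applications of (3).

**Lemma 1.** *$\Delta_\beta\mathcal V^s\subset\mathcal V^{s-1}$ for every $\beta\in\mathbb Z^n$.*

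*Proof.* Differences commute with translations, so it suffices to consider $\tau_A$. Let $a$ be the symbol of $A\in\mathcal A^s$.

For $z\in\Omega$ with $q(z)=1$, freeness makes $\theta\cdot z\mapsto e^{i\beta\cdot\theta}$ a well-defined function on the orbit of $z$. Extend it smoothly to $\Sigma$, homogeneously of degree $0$, and take its component of weight $\beta$. The result equals $1$ at $z$. By compactness, finitely many such functions $b_j$ have no common zero on $\operatorname{supp}a$. Thus
$$a=\sum_j b_jc_j,\qquad c_j=\frac{a\,\bar b_j}{\sum_{j'}|b_{j'}|^2}.$$
Quantizing gives $A=\sum B_jC_j+A'$ with $A'\in\mathcal A^{s-1}$. Also $[C_j,B_j]\in\mathcal A^{s-1}$. By (3),
$$\Delta_\beta\tau_A=\sum_j\tau_{[C_j,B_j]}+\Delta_\beta\tau_{A'}\in\mathcal V^{s-1}.\qquad\square$$

Lemma 1 has two consequences for $\tau\in\mathcal V^s$:
$$\Delta_\beta\tau\equiv\sum_r\beta_r\Delta_r\tau\pmod{\mathcal V^{s-2}}, \tag{4}$$
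$$\tau(\nu)=O(|\nu|^{s+m}). \tag{5}$$
The first follows from $\Delta_{\beta+\beta'}=\Delta_\beta+\Delta_{\beta'}+\Delta_\beta\Delta_{\beta'}$.

For the second, reverse coordinate directions so that all $\nu_r\ge0$. Since $\tau$ tends to $0$ at infinity, telescoping in each variable gives
$$\tau(\nu)=(-1)^n\sum_{\nu'\in\nu+\mathbb Z_{\ge0}^n}(\Delta_1\cdots\Delta_n\tau)(\nu').$$
Here $|\nu'|\ge|\nu|$ and $\Delta_1\cdots\Delta_n\tau\in\mathcal V^{s-n}$. So (2) bounds the sum by $O(|\nu|^{s-n+l})$, which is (5).

**Lemma 2 (Euler's equation).** *If $s\le-l-2$ and $\tau\in\mathcal V^s$, then*
$$\sum_r\nu_r\Delta_r\tau\equiv(s+m)\,\tau\pmod{\mathcal V^{s-1}}.$$

*Proof.* All congruences are modulo $\mathcal V^{s-1}$. By Lemma 1, $\tau$ is congruent to some $\tau_A$ with $A\in\mathcal A^s$, and $\sum\nu_r\Delta_r$ preserves $\mathcal V^{s-1}$. So we may take $\tau=\tau_A$. Let $a$ be the symbol of $A$.

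Fourier series along $G$ converge in $C^\infty(X)$. Hence there are finitely many functions $u_j$ on $X$, of weights $\beta_j$, whose differentials span every complexified cotangent space. The Liouville form $\gamma=\xi\cdot dx$ can therefore be written
$$\gamma=\sum_jv_j\,du_j,$$
with $v_j$ smooth and linear in $\xi$. Since $\gamma$ is invariant, averaging over $G$ lets us assume that $v_j$ has weight $-\beta_j$.

Restrict to $\Sigma$, whose symplectic form is $\omega=d\gamma$. We have
$$\sum_j\{v_j,u_j\}=l,\qquad\sum_jv_j\{a,u_j\}=s\,a,\qquad i\sum_j\beta_ju_jv_j=\phi .$$

- For the first identity, sum $l\,dv_j\wedge du_j\wedge\omega^{l-1}=\{v_j,u_j\}\,\omega^l$ over $j$.
- For the second, evaluate $\gamma$ on the Hamiltonian field of $a$. Since $\gamma=\omega(E,\cdot)$, where $E$ is the radial field, the value is $Ea=sa$.
- For the third, evaluate $\gamma$ on the generators of the action.

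The first two identities give $\sum_j\{av_j,u_j\}=(s+l)a$. Let $B_j\in\mathcal T^0$ and $C_j\in\mathcal T^{s+1}$ quantize $u_j$ and $i\,av_j$. By (A),
$$\sum_j[C_j,B_j]-(s+l)A\in\mathcal A^{s-1},\qquad\sum_j\beta_{j,r}B_jC_j-D_rA\in\mathcal A^s .$$
Now apply (3), then (4) to $\tau_{B_jC_j}\in\mathcal V^{s+1}$, and then Lemma 1:
$$(s+l)\tau\equiv\sum_j\Delta_{\beta_j}\tau_{B_jC_j}\equiv\sum_r\Delta_r\Big(\sum_j\beta_{j,r}\tau_{B_jC_j}\Big)\equiv\sum_r\Delta_r(\nu_r\tau).$$
Finally,
$$\Delta_r(\nu_r\tau)=\nu_r\Delta_r\tau+\tau+\Delta_r\tau\equiv\nu_r\Delta_r\tau+\tau .$$
Sum over $r$ and use $l-n=m$. $\square$

## 4. Solving the recurrence

Fix a linear form $\ell$ on $\mathbb R^n$ with $\ell(\alpha)=1$.

**Proposition 3.** *If $s\le-l-2$ and $\tau\in\mathcal V^s$, then $\tau(k\alpha)$ has a complete asymptotic expansion in the powers $k^{s+m-j}$, $j=0,1,2,\dots$*

*Proof.* Put $u(k)=\tau(k\alpha)$, $\kappa=-(s+m)>0$, and $Lu(k)=k\,(u(k+1)-u(k))$.

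On the ray $\nu=k\alpha$, the function $\sum\nu_r\Delta_r\tau$ agrees with $\ell\sum\alpha_r\Delta_r\tau$. By (4), the latter equals $\ell\,\Delta_\alpha\tau$ modulo $\mathcal V^{s-1}$. So Lemma 2 gives
$$(L+\kappa)u(k)=\tau'(k\alpha)\qquad\text{for some }\tau'\in\mathcal V^{s-1}. \tag{6}$$

For large $k$ put
$$g_\kappa(k)=\frac1{(k-1)(k-2)\cdots(k-\kappa)},\qquad\text{so that}\qquad Lg_\kappa=-\kappa g_\kappa .$$
We prove by induction on $N$, for all $s$ and $\tau$ at once, that there are constants $a_j$ with
$$u=\sum_{0\le j<N}a_j\,g_{\kappa+j}+O(k^{-\kappa-N}).$$
Expanding each $g_{\kappa+j}$ in powers of $1/k$ then gives the proposition.

The case $N=0$ is (5). Assume the claim for $N$ and apply it to $\tau'$:
$$\tau'(k\alpha)=\sum_{j=1}^Na'_j\,g_{\kappa+j}(k)+O(k^{-\kappa-N-1}).$$
Define $h$ by $g_\kappa h=u+\sum_{j=1}^N(a_j'/j)\,g_{\kappa+j}$. Since $(L+\kappa)g_{\kappa+j}=-j\,g_{\kappa+j}$, equation (6) becomes
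$$k\,g_\kappa(k+1)\,\big(h(k+1)-h(k)\big)=(L+\kappa)(g_\kappa h)(k)=O(k^{-\kappa-N-1}).$$
Thus $h(k+1)-h(k)=O(k^{-N-2})$, and so $h=a_0+O(k^{-N-1})$ for some constant $a_0$. This is the claim for $N+1$. $\square$

## 5. The expansion of the spectral measure

It remains to express the trace in the Theorem through some $\tau_A$. The order-zero operators $T_r=D_r\Lambda^{-1}$ have joint symbol $t=\phi/q$. They satisfy $T\psi_j=y_j\psi_j$, where the vectors $y_j=w_j/\lambda_j$ are bounded by (1).

**Lemma 4.** *For $\chi\in C^\infty(\mathbb R^n)$ there is a classical pseudodifferential operator $B$ of order $0$ such that*
$$\operatorname{WF}(B)\subset t^{-1}(\operatorname{supp}\chi),\qquad\|B\psi_j-\chi(y_j)\psi_j\|=O(\lambda_j^{-\infty}).$$

*Proof.* We divide repeatedly by $T-y$, treating $y\in\mathbb R^n$ as a parameter. Fix the usual quantization $\operatorname{Op}$ of homogeneous symbols by charts and a partition of unity. It satisfies $\operatorname{WF}(\operatorname{Op}a)\subset\operatorname{supp}a$.

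Start with $R_0(y)=\chi(y)I$. Suppose $R_N(y)$ is a smooth family of operators of order $-N$, with principal symbols $\rho(z,y)$. The fundamental theorem of calculus gives
$$\rho(z,y)=\rho(z,t(z))+\sum_re_r(z,y)\,(t_r(z)-y_r),$$
where
$$e_r(z,y)=-\int_0^1(\partial_{y_r}\rho)\big(z,\;t(z)+x(y-t(z))\big)\,dx .$$
Put $B_N=\operatorname{Op}\rho(\cdot,t(\cdot))$. Then
$$R_N(y)=B_N+\sum_r\operatorname{Op}(e_r(\cdot,y))\,(T_r-y_r)+R_{N+1}(y)$$
defines a smooth family $R_{N+1}(y)$ of order $-N-1$.

When $y=w_j/\lambda_j$, the middle sum annihilates $\psi_j$. Therefore
$$\chi(y_j)\psi_j=(B_0+\dots+B_{N-1})\psi_j+R_N(y_j)\psi_j .$$
The last term is $O(\lambda_j^{-N})$, because $R_N(y)\Lambda^N$ is uniformly bounded for bounded $y$. So an asymptotic sum $B\sim\sum B_N$ satisfies the required estimate.

Now let $W$ be an open ball disjoint from $\operatorname{supp}\chi$. Suppose that $\operatorname{WF}(R_N(y))$ misses $t^{-1}(W)$ for all $y\in W$, as it does for $N=0$. Then $\rho$ vanishes on $t^{-1}(W)\times W$, and by convexity of $W$ so do the $e_r$. Hence $\operatorname{WF}(B_N)$ misses $t^{-1}(W)$, and so does $\operatorname{WF}(R_{N+1}(y))$ for $y\in W$. By induction, $\operatorname{WF}(B)$ misses $t^{-1}(W)$. $\square$

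Fix $s=-l-2$. The function
$$f_1(x)=x^sf(x^{-d})\quad(x>0),\qquad f_1(x)=0\quad(x\le0)$$
is smooth, and is supported in some $[x_0,\infty)$ with $x_0>0$.

The set $Z=t(\Sigma\setminus\Omega)$ is compact. It misses the open ray through $\alpha$, since $G$ acts freely on $\Sigma\cap\phi^{-1}(\alpha)$ and hence on its dilates. Multiply $f_1\circ\ell$ by a smooth function that is $1$ on $[x_0,\infty)\alpha$ and $0$ near $Z$. This gives $\chi\in C^\infty(\mathbb R^n)$ that vanishes near $Z\cup\{0\}$ and satisfies $\chi(x\alpha)=f_1(x)$.

Set
$$F(\lambda,\nu)=\lambda^s\chi(\nu/\lambda),\qquad S(\nu)=\sum_{j:\,w_j=\nu}F(\lambda_j,w_j).$$
Since $F(\lambda,k\alpha)=k^sf(\lambda^d/k^d)$, we have
$$\operatorname{Tr}f\big(\hbar^dP|_{H_{k\alpha}}\big)=k^{-s}S(k\alpha). \tag{7}$$

Take $B$ from Lemma 4, and let $A$ be the $G$-average of $\Pi B\Lambda^s\Pi$. Its microsupport lies in the closed invariant cone $\Sigma\cap t^{-1}(\operatorname{supp}\chi)\subset\Omega$, so $A\in\mathcal A^s$. Averaging does not change diagonal matrix entries in the basis $(\psi_j)$, so
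$$\langle A\psi_j,\psi_j\rangle=F(\lambda_j,w_j)+O(\lambda_j^{-\infty}).$$
Summing over $w_j=\nu$, and using (1) and (B), gives
$$S(\nu)=\tau_A(\nu)+O(|\nu|^{-\infty}). \tag{8}$$

By (7), (8) and Proposition 3, the expansion in the Theorem exists. Each $\mu_j$ is, inductively, a pointwise limit of distributions in $f$, and hence a distribution.

## 6. The leading coefficient

We must compute $c=\lim k^{-s-m}S(k\alpha)=(2\pi)^{-m}\mu_0(f)$. We do so by averaging over nearby weights.

First we restate (B) by Karamata's argument. On the cone $K=\{(\lambda,\nu):|\nu|\le M\lambda\}$, we claim that
$$k^{-l}\sum_jg(\lambda_j/k,w_j/k)\longrightarrow(2\pi)^{-l}\int_\Sigma g(q,\phi)\,d\mathrm{vol}\qquad(g\in C_c(K)). \tag{9}$$

For $g=e^{-a\lambda-b\cdot\nu}$ with $a>M|b|$, this limit is the Laplace transform of (B) for the operator $a\Lambda+b\cdot D$. By Stone–Weierstrass, these exponentials span a dense subalgebra of $C_0(K)$. Given $g\in C_c(K)$ and $\varepsilon>0$, approximating $e^\lambda g$ therefore yields $\tilde g$ in their span with $|g-\tilde g|\le\varepsilon e^{-\lambda}$. The limit holds for both $\tilde g$ and $e^{-\lambda}$, so it holds for $g$.

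Let $\eta\ge0$ be continuous, of integral $1$, and supported in the ball of radius $\delta<|\alpha|/2$ about $\alpha$. By Lemma 1 and (5), $\Delta_r\tau_A(\nu)=O(|\nu|^{s+m-1})$. Summing along a shortest lattice path from $k\alpha$ to $\nu$ and using (8), we get
$$k^{-s-m}S(\nu)=c+O(\delta)+o(1)\qquad\text{uniformly for }|\nu-k\alpha|\le\delta k .$$

Multiply by $k^{-n}\eta(\nu/k)$ and sum over $\nu$. The left side becomes the left side of (9) for $g=\eta(\nu)F(\lambda,\nu)$. This $g$ lies in $C_c(K)$, because $\eta$ has compact support and both $\eta$ and $\chi$ vanish near $0$. Letting $k\to\infty$ gives
$$c+O(\delta)=(2\pi)^{-l}\int_\Sigma\eta(\phi)F(q,\phi)\,d\mathrm{vol}.$$

The part of $\operatorname{supp}F(q,\phi)$ where $|\phi-\alpha|\le|\alpha|/2$ is a compact subset of $\Omega$. On $\Omega$ the map $\phi$ is a submersion, since $\omega(\partial_{\theta_r},\cdot)=-d\phi_r$. By the same relation, the symplectic volume factors as $d\theta\,d\nu\,d\sigma_\nu$, where $\sigma_\nu$ is the symplectic volume of $\Omega_\nu=(\Omega\cap\phi^{-1}(\nu))/G$. Integrating out $\theta$, we obtain
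$$c+O(\delta)=(2\pi)^{-m}\int\eta(\nu)\Big(\int_{\Omega_\nu}F(q,\nu)\,d\sigma_\nu\Big)d\nu ,$$
and the inner integral is continuous near $\nu=\alpha$.

Let $\delta\to0$. Since $\Omega_\alpha=\Sigma_\alpha$ and $F(q,\alpha)=f(p)$,
$$c=(2\pi)^{-m}\int_{\Sigma_\alpha}f(p_\alpha)\,d\sigma .$$
This completes the proof of the Theorem. $\blacksquare$

## 7. Remarks on the hypotheses

**Commutation with $\Pi$.** The Theorem applies to every invariant self-adjoint $Q\in\mathcal T^d$, $d>0$, whose symbol is positive on $\Sigma$.

To see this, recall that $Q$ is the restriction to $H$ of a pseudodifferential operator $P_1$ of order $d$ commuting with $\Pi$ [BG, Proposition 2.13]. We may take $P_1$ self-adjoint. Choose $Y$ of order $d/2$, microsupported away from $\Sigma$, so that $P_1+Y^*Y$ has positive symbol. Since $Y\Pi$ is smoothing, the $G$-average of $P_1+(1-\Pi)Y^*Y(1-\Pi)$ is an admissible $P$ that restricts to $Q$.

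**Order zero.** In [GUW, §7] the expansion is applied to operators $Q$ of order $0$, in a case where $\phi$ has no zero on $\Sigma$. This also follows. Add a constant to make the symbol of $Q$ positive, and apply the preceding remark to $|\alpha|^{-2}|D|^2Q$. That operator has order $2$ and equals $k^2Q$ on $H_{k\alpha}$.

**The weight must be nonzero.** Let $X$ be the torus $(\mathbb R/2\pi\mathbb Z)^2$, with $\Pi=I$ and $P=(1-\partial_1^2-\partial_2^2)^{1/2}$, and let $G$ rotate one factor. On $H_0$ the trace is
$$\sum_{j\in\mathbb Z}f\big(\hbar\sqrt{1+j^2}\big)=\frac2\hbar\int_0^\infty f+f'(0)\,\hbar\log\frac1\hbar+O(\hbar).$$
This has no expansion in powers of $\hbar$ when $f'(0)\neq0$.
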